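# A short proof of the Chen–Shum theorem on cooperative repair of Suh–Ramchandran codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Shum proved that the Suh–Ramchandran code can cooperatively repair, with optimal bandwidth, any set of systematic nodes, any set of parity nodes, or one node of each kind. We prove all three statements with one short argument. The file is viewed as a bilinear form, and a single formula gives every message exchanged between the new nodes. The difference of the two messages exchanged by a pair of new nodes is one value of an alternating form, multiplied by $\epsilon-\delta$, $\epsilon+\delta$ or $\epsilon$, where $\epsilon,\delta$ are the scalars defining the code. The lost data then follow by substitution. The proof uses no determinant, matrix-inversion formula, dual encoding or earlier result about the code.

## 1. The theorem

**The code.** Let $\mathbb F$ be a field and let $\delta,\epsilon\in\mathbb F$. Let $V$ and $P=[p_{ij}]$ be invertible $k\times k$ matrices over $\mathbb F$, and put $U=VP$ and $Q=P^{-1}=[q_{ij}]$. The columns $v_i$ of $V$ and $u_j$ of $U$ are two bases of $\mathbb F^k$, related by

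$$
u_j=\sum_i p_{ij}v_i,\qquad v_i=\sum_j q_{ji}u_j. \tag{1}
$$

The file is a $k\times k$ matrix $X$. The Suh–Ramchandran code [2], which builds on the MISER code [3], stores it on $n=2k$ nodes. *Systematic node* $i$ stores column $x_i$ of $X$. *Parity node* $k+j$ stores column $y_j$ of

$$
Y=\delta\,(V^{\top})^{-1}X^{\top}U+\epsilon\,XP. \tag{2}
$$

**Cooperative repair.** When $r$ nodes fail, each is replaced by a *newcomer*. First, each newcomer downloads $\beta_1$ symbols from each of $d$ surviving nodes. Second, it sends each other newcomer $\beta_2$ symbols computed from those downloads. The repair is *exact* if each newcomer can then compute the vector stored by the node it replaces.

The bandwidth per newcomer is $\gamma=d\beta_1+(r-1)\beta_2$. Suppose a code stores a file of $k^2$ symbols with $k$ symbols per node, and any $k$ nodes determine the file (the MDS property). Then, by [4],

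$$
\gamma\ \ge\ \frac{k^2(d+r-1)}{k(d+r-k)} .
$$

For $d=2k-r$ the right side is $d+r-1$. So a repair with $d=2k-r$ and $\beta_1=\beta_2=1$ attains the bound.

**Theorem.** *Suppose that $\delta$, $\epsilon$, $\epsilon+\delta$ and $\epsilon-\delta$ are nonzero. Let the failed nodes be*

- *(i) any $r$ systematic nodes, $1\le r\le k$; or*
- *(ii) any $r$ parity nodes, $1\le r\le k$; or*
- *(iii) a systematic node $a$ and a parity node $k+b$ with $p_{ab}q_{ba}\neq1$, so that $r=2$.*

*Then they can be repaired exactly with $d=n-r$ and $\beta_1=\beta_2=1$.*

This contains the main theorem of Chen and Shum [1, Theorem 3] at full strength. They assume that $\mathbb F$ is finite, that $P$ is super-regular (every square submatrix is invertible), and that $p_{ij}q_{ji}\ne1$ for all $i,j$. They also assume that $\delta,\epsilon$ and two further scalars $\delta',\epsilon'$ are nonzero and satisfy $\delta\delta'+\epsilon\epsilon'=1$ and $\epsilon\delta'+\delta\epsilon'=0$. Adding and subtracting these equations gives $(\epsilon\pm\delta)(\epsilon'\pm\delta')=1$, so their hypotheses imply ours.

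## 2. Previous work and what is new

The simplest earlier proof of the whole theorem that I know is the original one [1]. It has three parts.

1. It establishes a dual encoding that expresses $X$ in terms of $Y$ [1, Theorem 1], so that the two kinds of node can be interchanged.
2. It gives a direct repair procedure for (ii) and deduces (i) by duality.
3. It gives a separate procedure for (iii), which works if a certain $k\times k$ matrix is invertible. Proving invertibility is the main difficulty [1, Proposition 5]. The argument splits according to whether $\epsilon-(\epsilon+\delta)p_{ab}q_{ba}$ vanishes. One case uses row reduction. The other uses a block factorization, a diagonal-plus-rank-one decomposition, the Sherman–Morrison formula and the simplification of the resulting rational expression.

Shum and Chen [5] later gave a simplified description aimed at (i) and (ii), still using dual bases and the dual encoding. Li and Li [6] obtained two-failure cooperative codes from single-failure codes. Zorgui and Wang [7] treated (i), (ii) and certain mixed failures of this code in the centralized model, where one decoder sees all downloads and no exchange has to be designed. Ye and Barg [8] and Zhang and Zhang [9] achieved optimal cooperative repair for much wider parameters, using different codes.

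**What is new is the proof.** Up to nonzero scalar factors, the transmitted symbols below are those of [1]. We show that all the exchanged symbols are instances of one formula, (5), and that one identity, (6), decodes them. Every newcomer runs the same decoder in all three cases. Part 1 above is no longer needed, parts 2 and 3 merge, and the invertibility proposition is replaced by a one-line computation with an alternating form.

Describing a regenerating code by bilinear forms is a known idea. It underlies the product-matrix framework of Rashmi, Shah and Kumar [10], whose data reconstruction also compares the $(i,j)$ and $(j,i)$ entries of a matrix. It appears as well in Duursma and Wang [11] and, for minimum-bandwidth codes, in [5].

## 3. Proof of the theorem

**Step 1: the code as a bilinear form.** Put $\sigma=\epsilon+\delta$ and $M=XV^{-1}$. Then $X=MV$, and (2) reads $Y=(\epsilon M+\delta M^{\top})U$. Define three bilinear forms on $\mathbb F^k$:

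$$
\begin{aligned}
A(z,z')&=z^{\top}Mz',\\
B(z,z')&=\epsilon A(z,z')+\delta A(z',z),\\
D(z,z')&=A(z,z')-A(z',z).
\end{aligned}
$$

Then $D(z,z)=0$, $D(z',z)=-D(z,z')$, and

$$
z^{\top}x_i=A(z,v_i),\qquad z^{\top}y_j=B(z,u_j),\qquad B=\sigma A-\delta D. \tag{3}
$$

Give the nodes the *labels* $w_i=v_i$ and $w_{k+j}=u_j$. By (3), node $f$ stores the linear form $A(\cdot,w_f)$ if it is systematic, and $B(\cdot,w_f)$ if it is a parity node.

**Step 2: download.** Let $R$ be the set of failed nodes and $W$ the span of their labels. Let $S$ be the span of the surviving $v_i$, and $T$ the span of the surviving $u_j$.

Each survivor sends newcomer $f$ one symbol, the inner product of its stored vector with $w_f$. By (3) and linearity, newcomer $f$ now knows $A(w_f,\cdot)$ on $S$ and $B(w_f,\cdot)$ on $T$.

**Step 3: split each failed label between $S$ and $T$.** We choose vectors $t_f\in T\cap W$ with $w_f-t_f\in S$, for $f\in R$, and a number $\tau\in\{0,1,2\}$ such that

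$$
D(t_f,w_g)+D(w_f,t_g)=\tau\,D(w_f,w_g)\qquad\text{for distinct }f,g\in R. \tag{4}
$$

In case (i), $T=\mathbb F^k$. Take $t_f=w_f$ and $\tau=2$.

In case (ii), $S=\mathbb F^k$. Take $t_f=0$ and $\tau=0$.

In case (iii), write $v,u,p,q$ for $v_a,u_b,p_{ab},q_{ba}$. By (1),

$$
s=\frac{u-pv}{1-pq}\in S,\qquad t=\frac{v-qu}{1-pq}\in T\cap W .
$$

Since $v=qs+t$ and $u=s+pt$, we can take $t_a=t$ and $t_{k+b}=pt$. Then

$$
D(t,u)+D(v,pt)=\frac{D(v,u)-pq\,D(v,u)}{1-pq}=D(v,u).
$$

This is (4) with $\tau=1$. Swapping $f$ and $g$ only negates both sides.

**Step 4: exchange.** For every $g\in R$, including $g=f$, newcomer $f$ computes

$$
m_{fg}:=\sigma A(w_f,\,w_g-t_g)+B(w_f,t_g)=\sigma A(w_f,w_g)-\delta D(w_f,t_g). \tag{5}
$$

It can evaluate the first expression because $w_g-t_g\in S$ and $t_g\in T$. The second follows from $B=\sigma A-\delta D$.

Newcomer $f$ sends the single symbol $m_{fg}$ to each other newcomer $g$, and receives $m_{gf}$. By (5), the antisymmetry of $D$, and (4),

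$$
\boxed{\,m_{fg}-m_{gf}=(\sigma-\tau\delta)\,D(w_f,w_g).\,} \tag{6}
$$

The factor $\sigma-\tau\delta$ equals $\epsilon-\delta$, $\epsilon+\delta$ and $\epsilon$ in cases (i), (ii) and (iii) respectively, so it is nonzero.

**Step 5: decode.** By (6) and $D(w_f,w_f)=0$, newcomer $f$ knows $D(w_f,\cdot)$ on $W$. Since $t_g\in W$ and $\sigma\ne0$, equation (5) gives it $A(w_f,w_g)$ for every $g\in R$. The relation $B=\sigma A-\delta D$ then gives $B(w_f,w_g)$.

Together with its downloads, it now has $A(w_f,v_i)$ for all $i$ and $B(w_f,u_j)$ for all $j$. So it knows $A(w_f,\cdot)$ and $B(w_f,\cdot)$ on all of $\mathbb F^k$. By the definition of $B$, it can compute

$$
A(\cdot,w_f)=\frac{B(w_f,\cdot)-\epsilon A(w_f,\cdot)}{\delta},
\qquad
B(\cdot,w_f)=\epsilon A(\cdot,w_f)+\delta A(w_f,\cdot).
$$

One of these is the content of node $f$. The newcomer received one symbol from each of the $n-r$ survivors and one from each of the other $r-1$ newcomers. ∎

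## 4. Complements

Nothing in this section is used in the proof above.

**Why (4) holds.** For a linear map $\Pi$ of a plane to itself and an alternating form $D$,

$$
D(\Pi z,z')+D(z,\Pi z')=\operatorname{tr}(\Pi)\,D(z,z').
$$

On the plane spanned by two failed labels, the map $w_f\mapsto t_f$, $w_g\mapsto t_g$ is a projection, and $\tau$ is its rank. The three cases of the theorem correspond to the three possible ranks.

**The MDS property.** The lower bound in Section 1 concerns MDS codes. Chen and Shum quote the MDS property from [2]. It also follows from (6), and this is the only place where super-regularity is needed.

**Proposition** (Suh–Ramchandran [2]). *If $\epsilon$ and $\epsilon\pm\delta$ are nonzero and $P$ is super-regular, then any set $K$ of $k$ nodes determines $X$.*

*Proof.* The labels of $K$ are $k$ columns of $V[\,I\mid P\,]$. Their determinant is $\pm\det V$ times a minor of $P$ (the empty minor being $1$), so they form a basis.

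For $g\in K$, put $t_g=0$ if $g$ is systematic and $t_g=w_g$ otherwise. Define $m_{fg}$ by (5) for $f,g\in K$. It equals $\sigma A(w_f,w_g)$ or $B(w_f,w_g)$ respectively, so it can be computed from node $g$.

For distinct $f,g\in K$, equation (4) holds with $\tau$ equal to the number of parity nodes among $f,g$. Hence (6) gives $D(w_f,w_g)$, and then (5) gives $A(w_f,w_g)$ for all $f,g\in K$. These values determine $M$, and $X=MV$. ∎

**The condition in (iii) is necessary for these downloads.** Use the notation of case (iii), but suppose $pq=1$. Let $\varphi(z)$ be the coefficient of $v_a$ when $z$ is written in the basis $(v_i)$. Let $\psi(z)$ be $p$ times the coefficient of $u_b$ when $z$ is written in the basis $(u_j)$. Then $\varphi$ vanishes on $S$, $\psi$ vanishes on $T$, and

$$
\varphi(v)=\psi(v)=1,\qquad \varphi(u)=\psi(u)=p.
$$

Take the file with $A(z,z')=\bigl(\sigma\psi(z)-\epsilon\varphi(z)\bigr)\varphi(z')$. For $w\in\{u,v\}$,

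$$
A(w,\cdot)=\delta\,\varphi(w)\,\varphi,\qquad B(w,\cdot)=\delta\sigma\,\varphi(w)\,\psi .
$$

So every download in Step 2 is zero, although $v^{\top}x_a=A(v,v)=\delta\neq0$. The newcomers cannot distinguish this file from the zero file, whatever they exchange. Thus any proof of (iii) that reuses these single-failure downloads must use the condition $p_{ab}q_{ba}\ne1$. Ours uses it once, to define $s$ and $t$.
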